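\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Cyc}{Cyc}

\begin{document}

\title{Infinity-Inner-Products that Cannot Be Made Strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero the cochains of a closed oriented manifold have an A$_\infty$-model with a strict inner product. We show that this fails in every characteristic $p>0$, and give the complete obstruction for odd $p$. It fails for all surfaces of genus at least two, which are therefore not formal modulo any prime, and for a simply connected projective manifold of real dimension $4p+2$. It holds for all $m$-connected manifolds of dimension at most $2pm+1$, and for $m=2$ and $p$ odd this bound is sharp.
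\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $\infty$-inner-product on an A$_\infty$-algebra $A$ over a field $\kk$, as defined by Tradler \cite{T}, is a map of A$_\infty$-bimodules $A\to A^*$. It amounts to a pairing together with a system of higher homotopies
$$\langle\,\dots\,\rangle_{k,l}:A^{\otimes k+l+2}\longrightarrow \kk,\qquad k,l\geq 0.$$
The notion was introduced to express Poincar\'e duality on the cochains $C^*(M)$ of a closed oriented manifold. Call it \emph{strict} if $\langle\,,\rangle_{0,0}$ is symmetric and non-degenerate on cohomology and all the homotopies vanish, so that $A$ is a cyclic A$_\infty$-algebra. In characteristic zero the homotopies can always be avoided by passing to another model of $C^*(M)$ (compare \cite{St}, \cite{KS}, \cite{C}, \cite{LS}, \cite{AT}). This paper shows that in every other characteristic there are manifolds for which no model and no choice of pairing avoids them.

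Section 2 attaches to any A$_\infty$-algebra a natural subspace of its cohomology. It consists of those Massey products whose defining systems are invariant under rotation. We call them cyclic Massey products.

Section 3 shows that they are the obstruction. If $C^*(M)$ has a model with a strict inner product, then the top class of $M$ is not a cyclic Massey product. The converse holds outside characteristic $2$, and the model can then be taken minimal and strictly unital (Theorem \ref{criterion}).

In section 4, cyclic Massey products of low degree are expressed by Steenrod operations. As a result, every closed $m$-connected manifold of dimension at most $2pm+1$ has a strict model in characteristic $p$ (Corollary \ref{range}). This is about twice the range in which commutative models are available from \cite{An}.

Section 5 contains the main construction. For every prime $p$, the top class of a closed oriented surface of genus $g\geq2$ is a cyclic Massey product of length $2p$ (Theorem \ref{surface}). So these surfaces have no strict model in positive characteristic, and in particular their cochain algebras are not formal. The same argument shows that the equivariant form of the Goldman--Millson theorem on representation varieties fails in every positive characteristic (Corollary \ref{GM}).

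Section 6 carries the obstruction over to simply connected manifolds. The blow-up of $\CP^{2p+1}$ along a curve of genus at least two has no strict model in characteristic $p$. For odd $p$, the least dimension of a closed $2$-connected manifold without one is exactly $4p+2$ (Theorem \ref{main}).

All vector spaces are $\mathbb Z$-graded over $\kk$, and differentials have degree $+1$ unless stated otherwise. The suspension satisfies $|sa|=|a|-1$, and maps and tensors are moved past each other with the Koszul sign rule. Spaces are pointed and connected, manifolds are closed, oriented and of dimension at least two, and cochains are normalized. We write $\bar C^*(X)$ for the algebra, without unit, of cochains vanishing on the base point.

\section{Cyclic Massey products}

We use the standard language of A$_\infty$-algebras (compare \cite{Ke} and \cite[section 2]{T}). An A$_\infty$-algebra is a space $A$ with a coderivation $D$ of degree $1$ and square zero on
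$$CA:=\bigoplus_{n\geq1}(sA)^{\otimes n}.$$
No unit is assumed. The components $D_n:(sA)^{\otimes n}\to sA$ correspond to the operations $m_n$. For a differential graded algebra, $D_1(sa)=s\delta a$ and $D_2(sa,sa')=(-1)^{|a|}s(aa')$. A morphism is a map of differential coalgebras $F:CA\to CA'$. One calls $A$ minimal if $D_1=0$. Since $\kk$ is a field, every A$_\infty$-algebra has a minimal model, and every quasi-isomorphism has a quasi-inverse.

\begin{defn}
On $(sA)^{\otimes n}$ put $t(u_1,\dots,u_n):=\pm(u_n,u_1,\dots,u_{n-1})$ and $N:=1+t+\dots+t^{n-1}$. The \textbf{Hochschild differential} on $CA$ is
\begin{align*}
b(u_1,\dots,u_n):={}&\sum_{1\leq i<j\leq n}\pm\big(u_1,\dots,u_i,D_{j-i}(u_{i+1},\dots,u_j),u_{j+1},\dots,u_n\big)\\
&+\sum_{1\leq i\leq j\leq n}\pm\big(D_{n-j+i}(u_{j+1},\dots,u_n,u_1,\dots,u_i),u_{i+1},\dots,u_j\big).
\end{align*}
A morphism $F$ induces a second map $F^\natural:CA\to CA'$. Write $u_1,\dots,u_n$ around a circle, cut it at a non-empty set of the $n$ gaps, and apply the components of $F$ to the resulting arcs. List the values in cyclic order, beginning with the arc that contains $u_1$. Then $F^\natural(u_1,\dots,u_n)$ is the sum of these tensors over all sets of cuts.
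\end{defn}

The following identities are standard (compare \cite{GJ} and \cite[section 2]{AT}). They involve no denominators and hold in any characteristic:
\begin{equation}\label{std}
b^2=0,\qquad b(1-t)=(1-t)D,\qquad DN=Nb,\qquad bF^\natural=F^\natural b.
\end{equation}

\begin{lem}\label{cuts}
For every morphism, $(1-t)F=F^\natural(1-t)$ and $FN=NF^\natural$.
\end{lem}
\begin{proof}
Let $u=(u_1,\dots,u_n)$. In $F^\natural u-F^\natural tu$, the terms in which the gap between $u_n$ and $u_1$ is not cut cancel. The other terms give $Fu-tFu$. Both $FNu$ and $NF^\natural u$ are the sum over all sets of cuts together with a choice of first arc.
\end{proof}

\begin{defn}
Let $ZA\subset CA$ be the kernel of $1-t$ if $\operatorname{char}\kk\neq2$, and the image of $N$ if $\operatorname{char}\kk=2$. In both cases $ZA$ is fixed by $t$, graded by length, and preserved by $D$. A class in $H(A)$ is a \textbf{cyclic Massey product} if it has a representative $a$ with
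$$sa=D\xi\qquad\text{for some }\xi\in ZA.$$
These classes form a graded subspace $\Cyc(A)\subset H(A)$. For a space $X$, put $\Cyc(X):=\Cyc(\bar C^*(X))$.
\end{defn}

\begin{lem}\label{natural}
A morphism maps $\Cyc(A)$ into $\Cyc(A')$, and a quasi-isomorphism maps it onto $\Cyc(A')$.
\end{lem}
\begin{proof}
By Lemma \ref{cuts}, $F(ZA)\subset ZA'$, and $sa=D\xi$ gives $F_1(sa)=D(F\xi)$. For the second claim apply this to a quasi-inverse.
\end{proof}

\begin{expl}
Let $A$ be a differential graded algebra and $\operatorname{char}\kk\neq2$. Suppose that $x_1,\dots,x_{n-1}$ have odd degrees and satisfy $\delta x_j=\sum_i x_ix_{j-i}$. The sum $\xi$ of all $(sx_{i_1},\dots,sx_{i_r})$ with $i_1+\dots+i_r=n$ is fixed by $t$, and $D\xi=-s\sum_i x_ix_{n-i}$. So the Massey powers $\langle x_1\rangle^n$ of Kraines \cite{Kr} are cyclic Massey products.
\end{expl}

To show that cyclic Massey products vanish, we use the periodic cyclic complex formed with direct sums (compare \cite{Ka}).

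\begin{defn}
Let $PA:=\bigoplus_{j\in\mathbb Z}CA\cdot e_j$, where $|ue_j|=|u|+1-j$, with the differential
$$ue_j\longmapsto
\begin{cases}(bu)e_j+(Nu)e_{j-1},& j\text{ even},\\
-(Du)e_j+((1-t)u)e_{j-1},& j\text{ odd}.\end{cases}$$
By \eqref{std} and Lemma \ref{cuts} this is a complex, and a morphism gives a chain map $F_*$, equal to $F^\natural$ for even $j$ and to $F$ for odd $j$. If $sa=D\xi$ with $\xi\in ZA$, then
\begin{equation}\label{hat}
\hat\xi:=sa\,e_0+\xi\,e_{-1}
\end{equation}
is a cocycle of degree $|a|$ in $PA$.
\end{defn}

Given a homogeneous basis of $sA$, call its elements letters, and their tensor products words.

\begin{lem}\label{periodic}
\begin{itemize}
\item[(a)] If $F$ is a quasi-isomorphism, so is $F_*$.
\item[(b)] Let $A$ be minimal, and let $C'\subset CA$ be spanned by words and preserved by $t$, $b$ and $D$. If $\operatorname{char}\kk=p>0$, assume that none of these words has the form $w^{\otimes p}$. Then $PC':=\bigoplus_jC'e_j$ is acyclic.
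\end{itemize}
\end{lem}
\begin{proof}
In both parts, filter by length. The filtration is exhaustive and starts at zero, so it suffices to treat the quotient of length $n$.

(a) This quotient depends only on the complex $(sA,D_1)$, so it is enough to consider the inclusion of the cohomology into that complex. Write $sA$ as a direct sum of lines spanning the cohomology and of two-dimensional acyclic complexes. Sorting tensors by the summands they involve, the complement of $(sH(A))^{\otimes n}$ becomes a direct sum of finite-dimensional acyclic complexes preserved by $t$. Each contributes a bicomplex with finitely many rows and acyclic columns, whose total complex is acyclic.

(b) Since $A$ is minimal, only $N$ and $1-t$ act on the quotient. As a $\mathbb Z/n$-module, the span of the rotations of a word is induced from the group of rotations fixing that word up to sign. By assumption the order of this group is invertible in $\kk$. So the module is projective, and on a projective module $\ker N=\operatorname{im}(1-t)$ and $\ker(1-t)=\operatorname{im}N$.
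\end{proof}

\section{Strict inner products on A$_\infty$-algebras}

\begin{defn}
A \textbf{strict inner product} on $A$ is a homogeneous linear map $\Omega:CA\to\kk$, supported on $(sA)^{\otimes2}$, such that
$$\Omega\circ t=-\Omega,\qquad \Omega\circ D=0,$$
and such that the induced pairing on cohomology is non-degenerate. A \textbf{strict model} of an A$_\infty$-algebra is a quasi-isomorphic A$_\infty$-algebra with a strict inner product. A strict model of a manifold $M$ over $\kk$ is a strict model of $C^*(M;\kk)$.
\end{defn}

In terms of $\langle a,a'\rangle:=(-1)^{|a|}\Omega(sa,sa')$, the two equations say that the pairing is graded symmetric and that
$$\langle m_n(a_1,\dots,a_n),a_{n+1}\rangle=\pm\langle a_1,m_n(a_2,\dots,a_{n+1})\rangle.$$
These are the relations of \cite[Proposition 5.4]{T} for a symmetric pairing with no higher terms. A strict model need not be finite-dimensional, minimal or strictly unital.

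\begin{expl}\label{formal}
Let $A$ be a differential graded algebra with a homogeneous functional $\int$ that kills coboundaries and graded commutators. Then $\int aa'$ is a strict inner product as soon as it is non-degenerate on cohomology. In particular, $M$ has a strict model if $C^*(M)$ is formal, that is, quasi-isomorphic to $H^*(M)$ as an associative algebra.
\end{expl}

For the rest of this section, $H=\kk1\oplus\bar H$ is obtained by adjoining a strict unit to a finite-dimensional minimal A$_\infty$-algebra $\bar H$ concentrated in positive degrees. We assume that $(H,m_2)$ is graded commutative and satisfies Poincar\'e duality in dimension $d\geq2$. Fix $\int:H^d\to\kk$ and $\mu\in H^d$ with $\int\mu=1$. A minimal model of $\bar C^*(M)$ gives such an $H$.

\begin{defn}
Let $U$ be the graded dual of $\kk\oplus C\bar H$, with homological grading. It is the completed tensor algebra $\hat T(V\oplus\kk z)$, where $z$ is dual to $s\mu$ and has degree $d-1$, and $V$ lies in degrees $0,\dots,d-2$. Write $\mm$ for its augmentation ideal and $\partial$ for the derivation of degree $-1$ dual to $D$. Then
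$$\partial z=\omega+(\text{longer terms})\in\hat T(V),$$
where $\omega\in V\otimes V$ is dual to the product. It is non-degenerate and satisfies $t\omega=-\omega$. A continuous automorphism of the graded algebra $U$ that induces the identity on $\mm/\mm^2$ is called a \textbf{substitution}. It replaces $\bar H$ by an isomorphic A$_\infty$-algebra with the same $m_2$.

In any completed tensor algebra, let $K\subset\mm$ be the closed span of the graded commutators and, if $\operatorname{char}\kk=2$, of the squares of elements of $\mm$.
\end{defn}

The space $K$ is the product of its parts of fixed length, and is preserved by substitutions. In each length the commutators span the image of $1-t$. In characteristic $2$, the commutators and squares together span the kernel of $N$, as one sees on each orbit of words. Hence \emph{$K\subset U$ is the annihilator of $Z\bar H$ in $\mm$}.

The next step is familiar from characteristic zero (compare \cite{St} and \cite{V}).

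\begin{lem}\label{step}
Let $r=\omega+r_n+(\text{longer terms})\in\hat T(V)$ have degree $d-2$, where $n\geq3$ and $r_n\in V^{\otimes n}$ is a sum of commutators. Then a substitution $v\mapsto v+q(v)$, with $q(v)\in V^{\otimes n-1}$, takes $r$ to $\omega$ modulo $\mm^{n+1}$.
\end{lem}
\begin{proof}
Write $\omega=\sum v_iv^i$, where $(v_i)$ and $(v^i)$ are homogeneous bases of $V$. Every commutator is a sum of commutators with letters, so $r_n=\sum[v_i,q_i]$ with $|q_i|=|v^i|$. Modulo $\mm^{n+1}$ the substitution adds to $r$ the element
$$\sum\big(q(v_i)v^i+v_iq(v^i)\big)=\sum[v_i,q(v^i)],$$
where the equality uses $t\omega=-\omega$. Take $q(v^i)=-q_i$.
\end{proof}

\begin{thm}\label{criterion}
Consider the following statements.
\begin{itemize}
\item[(a)] After a substitution, $\int aa'$ is a strict inner product on $H$.
\item[(b)] $H$ has a strict model.
\item[(c)] $\mu\notin\Cyc(\bar H)$.
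\end{itemize}
Over any field, {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $\operatorname{char}\kk\neq2$, all three are equivalent. They are also equivalent in characteristic $2$ if $\bar H$ lies in degrees $>m$ and $d\leq4m+1$.
\end{thm}
\begin{proof}
Clearly (a) implies (b).

Assume (b). Choose a quasi-isomorphism $F$ from $H$ to an algebra $A'$ with a strict inner product $\Omega$, and put $\Omega':=\Omega\circ F$. Then $\Omega'D=0$. The equation $\Omega t=-\Omega$ shows that $\Omega$ kills $ZA'$ in every characteristic, so $\Omega'$ kills $ZH$. In length two, $\Omega'$ is a non-degenerate homogeneous pairing on $sH$. It must pair the lowest degree with the highest, so $\Omega'(s1,s\mu)\neq0$. If $s\mu=D\xi$ with $\xi\in Z\bar H$, the strictness of the unit gives
$$D(s1\otimes\xi)=\xi-s1\otimes D\xi=\xi-(s1,s\mu).$$
Applying $\Omega'$ yields $\Omega'(s1,s\mu)=0$, a contradiction. This proves (c).

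Assume (c). Then there is a functional $y\in U$ of degree $d-1$ with $y(s\mu)=1$ that vanishes on $D(Z\bar H)$. Thus $y\equiv z$ modulo $\mm^2$ and $\partial y\in K$. Taking $y$ as a generator in place of $z$, we may assume $\partial z\in K$.

If $\operatorname{char}\kk\neq2$, the part of $\partial z$ of each length is now a sum of commutators, and this remains true after any substitution in $\hat T(V)$. Apply Lemma \ref{step} for $n=3,4,\dots$. The composites of these substitutions converge, and in the limit $\partial z=\omega$. Under the assumption made in characteristic $2$, all words of degree $d-2$ have length at most $3$. There are no squares of length $3$, so one application of Lemma \ref{step} gives $\partial z=\omega$ here too.

The equation $\partial z=\omega$ means that $\int m_n=0$ on $\bar H$ for $n\neq2$. The same holds on $H$, because the unit is strict. Therefore $\Omega:=z\circ D$ is supported on $(sH)^{\otimes2}$, where it corresponds to $\int aa'$, and $\Omega D=zD^2=0$. This proves (a).
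\end{proof}

\section{Cochains of spaces}

By \cite{BF}, the algebras $C^*(X)$ and $\bar C^*(X)$ are naturally algebras over the Barratt--Eccles operad $\EE$. Here $\EE(n)$ is a free resolution of the trivial module $\kk$ over the symmetric group $S_n$. The elements of degree zero form the associative operad, which acts by the cup product. The following lemma is an algebraic form of restriction to constant loops (compare \cite{J}).

\begin{lem}\label{Phi}
For $\EE$-algebras $A$ there is a natural chain map $\Phi:PA\to A$ of the form
$$\Phi\big((sa_1,\dots,sa_n)e_j\big)=\pm\varphi_{n,j}(a_1,\dots,a_n),\qquad\varphi_{n,j}\in\EE(n)_{n+j-1},$$
with $\Phi(sa\,e_0)=a$ and $\varphi_{n,j}=0$ for $j<0$. In particular $\Phi(\hat\xi)=a$ for the cocycle \eqref{hat}.
\end{lem}
\begin{proof}
The columns $j<0$ form a subcomplex, so only $j\geq0$ has to be considered. There $\Phi$ is a chain map if the boundary of each $\varphi_{n,j}$ is a certain element $\psi_{n,j}\in\EE(n)_{n+j-2}$. This element is a signed sum, with rotated inputs, of copies of $\varphi_{n,j-1}$ and of composites of $\varphi_{n-1,j}$ with the product.

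Start with $\varphi_{1,0}=\mathrm{id}$ and use induction on $n+j$. We have $\psi_{1,1}=0$, and $\psi_{2,0}$ is the commutator up to sign, which has augmentation zero. For $n+j>2$, the earlier equations and the fact that $PA$ is a complex show that $\psi_{n,j}$ is a cycle, and its degree is positive. In each case it is a boundary, since $\EE(n)$ is a resolution of $\kk$.
\end{proof}

\begin{thm}\label{low}
\begin{itemize}
\item[(a)] If $\operatorname{char}\kk=0$, then $\Cyc(X)=0$.
\item[(b)] Let $\kk=\Fp$, and suppose that $\bar H^i(X)=0$ for $i\leq m$, where $m\geq1$. Then every element of $\Cyc(X)$ of degree $d\leq2pm+1$ is in the image of the Bockstein $\beta$.
\end{itemize}
\end{thm}
\begin{proof}
Put $A=\bar C^*(X)$, and let $F$ be a quasi-isomorphism from $A$ to a minimal model $\bar H$. Let $sa=D\xi$ with $\xi\in ZA$ and $|a|=d$.

(a) By Lemma \ref{periodic}, $PA$ is acyclic. So $\hat\xi$ and $a=\Phi(\hat\xi)$ are coboundaries.

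(b) Choose a homogeneous basis of $s\bar H$. Every letter has degree at least $m$. Give a letter weight $1$ if its degree is at most $2m$, and weight $2$ otherwise, and add weights along words. Let $C'$ be spanned by the words of weight $<2p$, except for the words $u^{\otimes p}$ with $u$ a letter of weight $1$.

For $n\geq2$ the values of $D_n$ have degree at least $2m+1$. Hence $b$ and $D$ do not increase the weight, and each word they produce contains a letter of weight $2$. So $C'$ is preserved by $t$, $b$ and $D$. It contains no word $w^{\otimes p}$, and therefore $PC'$ is acyclic by Lemma \ref{periodic}(b).

The element $F\xi\in Z\bar H$ has degree $d-2<2pm$, so all its words have weight $<2p$. Thus
$$F\xi=\xi'+\sum_u\lambda_u\,u^{\otimes p},\qquad\xi'\in C',$$
where $u$ runs through letters with $p|u|=d-2$. If $p=2$, then all $\lambda_u$ vanish, because $F\xi$ is in the image of $N$. In that case $F_*\hat\xi\in PC'$, so $\hat\xi$ is a coboundary by Lemma \ref{periodic}(a), and $[a]=0$.

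Now let $p$ be odd. For each $u$ in the sum choose a cocycle $x\in A$ with $F_1(sx)=u$. Let $L$ be the free associative algebra without unit on $x$, and consider the part of $PL$ of total exponent $p$ in $x$. Its words of length $<p$ span an acyclic subcomplex, by Lemma \ref{periodic}(b). Since $t$ fixes $(sx)^{\otimes p}$, the differential of $(sx)^{\otimes p}e_{-1}$ lies in this subcomplex. So this part of $PL$ contains a cocycle
$$\eta_u=(sx)^{\otimes p}e_{-1}+(\text{terms of length}<p)$$
of degree $d$, which we map to $PA$. Words of length $<p$ lie in $C'$, so $F_*(\hat\xi-\sum\lambda_u\eta_u)$ is a cocycle of $PC'$. As before it follows that
$$[a]=\sum_u\lambda_u[\Phi(\eta_u)].$$

By naturality, $\Phi(\eta_u)$ comes from a cycle in the summand $\EE(p)\otimes_{S_p}(\kk x)^{\otimes p}$ of the free $\EE$-algebra on $x$. Its degree in $\EE(p)$ is $p|x|-d=p-2$. The homology of this summand, and the operations it defines, are classical \cite[sections 1 and 2]{Ma}. If $|x|$ is even, the group in question is $H_{p-2}(S_p;\Fp)=0$. If $|x|=2i+1$, it is $H_{p-2}(S_p;\mathrm{sgn})\cong\Fp$, and a generator gives the operation $\beta P^i$. So $[\Phi(\eta_u)]$ is zero or a multiple of $\beta P^i[x]$.
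\end{proof}

Part (a) and Theorem \ref{criterion} recover the known existence of strict models in characteristic zero. Part (b) gives the following.

\begin{cor}\label{range}
Let $m\geq1$. Every $m$-connected manifold of dimension $d\leq2pm+1$ has a minimal, strictly unital, strict model over every field of characteristic $p$.
\end{cor}
\begin{proof}
The fundamental class is integral, so the Bockstein into $H^d(M;\Fp)$ is zero. Hence $\mu\notin\Cyc(M)$, and Theorem \ref{criterion} applies, also for $p=2$. Then extend scalars.
\end{proof}

The Eilenberg--Zilber shuffle map is a map of coalgebras \cite{EM}. So for complexes $X$ and $Y$ of finite type there are chains of quasi-isomorphisms of differential graded algebras, inducing the cross product,
\begin{equation}\label{EZ}
C^*(X\times Y)\simeq C^*(X)\otimes C^*(Y),\qquad\bar C^*(X\wedge Y)\simeq\bar C^*(X)\otimes\bar C^*(Y).
\end{equation}
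The first one respects the augmentations.

\begin{prop}
If $\operatorname{char}\kk\neq2$, then $M\times S^n$ has a strict model for every manifold $M$ and every $n\geq1$.
\end{prop}
\begin{proof}
Let $H$ be a minimal model of $C^*(M)$ as in section 3. By \eqref{EZ}, the augmentation ideal $A$ of $H\otimes\kk[x]/(x^2)$ has a quasi-isomorphism $F$ to $\bar C^*(M\times S^n)$. Suppose $s(\mu x)=D\xi$ with $\xi\in ZA$. All operations preserve the exponent of $x$, so we may take $\xi$ in the span $C'$ of the words in which $x$ occurs exactly once. By Lemma \ref{periodic}(b), $\hat\xi$ is a coboundary. But $\Phi F_*\hat\xi$ represents the top class, a contradiction. Now apply Theorem \ref{criterion}.
\end{proof}

\section{Surfaces}

Let $\Sigma$ be the closed oriented surface of genus $g\geq2$, and let $\kk$ have characteristic $p>0$. Let $\Gamma$ be the free group on $\gamma_1,\dots,\gamma_{2g}$. Then $\pi:=\pi_1\Sigma$ is the quotient of $\Gamma$ by the relator
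$$c:=[\gamma_1,\gamma_2][\gamma_3,\gamma_4]\cdots[\gamma_{2g-1},\gamma_{2g}].$$
The Magnus expansion $\gamma_i\mapsto1+X_i$ identifies the completion of $\kk[\Gamma]$ at its augmentation ideal $I$ with $\Lambda:=\kk\langle\!\langle X_1,\dots,X_{2g}\rangle\!\rangle$. One has
\begin{equation}\label{relator}
c-1\equiv\sum_i[X_{2i-1},X_{2i}]\pmod{\mm^3}.
\end{equation}
Let $J\subset\Lambda$ be the closed two-sided ideal generated by $c-1$.

Say that a function on $\Gamma$ has \emph{order at most $n$} if its linear extension kills $I^{n+1}$. The coefficient of a monomial of length $n$ in the Magnus expansion has order at most $n$. Bounds on the order add under pointwise products, since the diagonal of $\kk[\Gamma]$ maps $I^n$ into $\sum_iI^i\otimes I^{n-i}$.

\begin{lem}\label{function}
There is a conjugation invariant function $f:\Gamma\to\Fp$ of order at most $2p$ such that
$$f(c\gamma)=f(\gamma)+1\qquad\text{for all }\gamma\in\Gamma.$$
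If $p=2$, it can be chosen so that also $f(\gamma^2)=0$ for all $\gamma$.
\end{lem}
\begin{proof}
For $i\leq4$ let $v_i(\gamma)\in\mathbb Z$ be the coefficient of $X_i$ in the integral Magnus expansion of $\gamma$. For $i<j\leq4$ let $w_{ij}(\gamma)$ be the coefficient of $X_iX_j$. Conjugating $\gamma$ by an element $\gamma'$ leaves the $v_i$ unchanged and adds
$$v_i(\gamma')v_j(\gamma)-v_j(\gamma')v_i(\gamma)$$
to $w_{ij}$. Therefore the functions
$$T_{ijk}:=v_iw_{jk}-v_jw_{ik}+v_kw_{ij}$$
are conjugation invariant. From now on reduce modulo $p$. The function $\chi:=(1-v_1^{p-1})(1-v_2^{p-1})$ vanishes unless $v_1=v_2=0$, so $\chi w_{12}$ is conjugation invariant too. Put
$$f:=\chi\,w_{12}+v_1^{p-2}\,T_{134}+(1-v_1^{p-1})\,v_2^{p-2}\,T_{234}.$$
The three terms have orders at most $2p$, $p+1$ and $2p$.

By \eqref{relator}, multiplying $\gamma$ by $c$ adds $1$ to $w_{12}$ and $w_{34}$, and changes none of the other $w_{ij}$ and none of the $v_i$. So it adds $v_1$ to $T_{134}$ and $v_2$ to $T_{234}$. It therefore adds to $f$ the quantity
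$$\chi+v_1^{p-1}+(1-v_1^{p-1})v_2^{p-1}=1.$$

Let $p=2$. Then $v_i(\gamma^2)$ is even, so $f(\gamma^2)=w_{12}(\gamma^2)=v_1(\gamma)v_2(\gamma)$. Add to $f$ the reduction of $\binom{v_1}{2}\binom{v_2}{2}$. This is the product of the coefficients of $X_1^2$ and $X_2^2$, so it has order at most $4$. It factors through the abelianization of $\Gamma$, and its value on $\gamma^2$ is also $v_1(\gamma)v_2(\gamma)$.
\end{proof}

The next lemma says that the surface relation cannot be rewritten as a sum of commutators.

\begin{lem}\label{key}
In $\Lambda$ one has $K\cap(J+\mm^{2p+1})\subset\mm^3$.
\end{lem}
\begin{proof}
The function $f$ extends to a linear map $\tau:\Lambda\to\kk$ that kills $\mm^{2p+1}$ and $K$. For $\gamma,\gamma'\in\Gamma$,
$$\tau\big(\gamma(c-1)\gamma'\big)=f(c\gamma'\gamma)-f(\gamma'\gamma)=1.$$
Modulo $\mm^{2p+1}$, an element $r\in J+\mm^{2p+1}$ is a finite linear combination of elements $\gamma(c-1)\gamma'$. If $\lambda$ is the sum of the coefficients, then $\tau(r)=\lambda$ and $r\equiv\lambda(c-1)$ modulo $\mm^3$. If $r\in K$, then $\lambda=0$.
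\end{proof}

Now take a minimal model $\bar H$ of $\bar C^*(\Sigma)$, with the notation of section 3. Here $V$ lies in degree $0$ and $z$ in degree $1$. The operations on $\bar H$ can be non-zero only on $(H^1)^{\otimes n}$, where $m_n$ is dual to the part of length $n$ of the series $r:=\partial z$.

\begin{lem}\label{group}
There is a continuous algebra isomorphism $\hat T(V)\cong\Lambda$ taking $r$ into $J$. Consequently $r\notin K+\mm^{2p+1}$.
\end{lem}
\begin{proof}
Represent $\Sigma$ by a finite simplicial set with one vertex. The dual of the bar construction on its reduced cochains is the completed cobar construction. Its $H_0$ has one generator $E$ for each non-degenerate edge. After normalizing signs, it has one relation $(1+E_{01})(1+E_{12})=1+E_{02}$ for each triangle. This is the completed group algebra $\Lambda/J$ of $\pi$.

A quasi-isomorphism of A$_\infty$-algebras induces one of bar constructions, as the length filtration shows. So we get a continuous isomorphism from $H_0(U)=\hat T(V)/(r)$ to $\Lambda/J$. Lift it to a map $\hat T(V)\to\Lambda$. Both ideals lie in $\mm^2$, so the lift is bijective on $\mm/\mm^2$ and hence bijective. The last claim follows from Lemma \ref{key}, since $r\notin\mm^3$.
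\end{proof}

Let $\theta\in H^2(\CP^\infty)$ be the standard generator.

\begin{thm}\label{surface}
Let $g\geq2$ and $\kk=\Fp$.
\begin{itemize}
\item[(a)] $\bar C^*(\Sigma)$ has a minimal model in which $m_n=0$ for $2<n<2p$, and in which $s\mu=D\xi$ for some $\xi\in Z\bar H\cap(sH^1)^{\otimes2p}$.
\item[(b)] The class $\mu\times\theta^{2p}$ lies in $\Cyc(\Sigma\wedge\CP^\infty)$.
\item[(c)] Over no field of characteristic $p$ does $\Sigma$ have a strict model. In particular, $C^*(\Sigma;\Fp)$ is not formal.
\end{itemize}
\end{thm}
\begin{proof}
Suppose that $r=\omega+r_n+(\text{longer terms})$, where $r_n$ has length $n$ and $3\leq n\leq2p$. At the start this holds with $n=3$. Suppose further that $r_n\in K+(\omega)$, say $r_n=\kappa+\sum y_i\omega y_i'$ with $\kappa\in K$ and all terms of length $n$. Replacing $z$ by $z-\sum y_izy_i'$, we may assume $r_n\in K$. Now $\omega$ is a sum of commutators, so Lemma \ref{group} shows that $n<2p$. Then $r_n$ is a sum of commutators, also for $p=2$, where $n=3$. By Lemma \ref{step} we can remove $r_n$ and pass to $n+1$.

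The process cannot pass $n=2p$. So there are a number $\ell\leq2p$ and a minimal model with
$$r=\omega+r_\ell+(\text{longer terms}),\qquad r_\ell\notin K+(\omega).$$
Choose $\xi\in(sH^1)^{\otimes\ell}$ that is annihilated by $K+(\omega)$ but not by $r_\ell$. Since it is annihilated by $K$, it lies in $Z\bar H$. Since it is annihilated by $(\omega)$, applying $D_2$ in any two adjacent places gives zero. The $D_n$ with $2<n<\ell$ vanish. So after rescaling, $D\xi=D_\ell\xi=s\mu$.

A cocycle representing $\theta$ gives a quasi-isomorphism of algebras $\theta\kk[\theta]\to\bar C^*(\CP^\infty)$. By \eqref{EZ}, $\bar H\otimes\theta\kk[\theta]$ is a minimal model of $\bar C^*(\Sigma\wedge\CP^\infty)$. Replace each letter $sx$ of $\xi$ by $s(x\otimes\theta)$. All letters still have even degree, so the resulting tensor $\xi_\theta$ lies in $Z(\bar H\otimes\theta\kk[\theta])$, and
$$D\xi_\theta=s(\mu\otimes\theta^\ell).$$
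Thus $\mu\times\theta^\ell$ is a non-zero cyclic Massey product of degree $2\ell+2$. The reduced cohomology of $\Sigma\wedge\CP^\infty$ starts in degree $3$, and its Bockstein is zero. Theorem \ref{low}(b) with $m=2$ gives $2\ell+2>4p+1$. Hence $\ell=2p$, which proves (a) and (b).

The equation $s\mu=D\xi$ persists after extending scalars. So (c) follows from Theorem \ref{criterion} and Example \ref{formal}.
\end{proof}

In characteristic zero, Goldman and Millson \cite{GM} deduce from formality that $\operatorname{Hom}(\pi,GL_n)$ is, near the trivial representation, isomorphic to the cone
$$Q_n:=\Big\{(Y_1,\dots,Y_{2g})\in\mathfrak{gl}_n^{2g}\ :\ \sum_i[Y_{2i-1},Y_{2i}]=0\Big\}.$$
The isomorphism can be taken to commute with conjugation.

\begin{cor}\label{GM}
Let $g\geq2$ and let $\kk$ be algebraically closed of characteristic $p$. For some $n$, the formal neighbourhood of the trivial representation in $\operatorname{Hom}(\pi,GL_n)$ is not $GL_n$-equivariantly isomorphic to that of $0$ in $Q_n$.
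\end{cor}
\begin{proof}
Put $\omega_0=\sum[X_{2i-1},X_{2i}]$. Let $R$ be the graded algebra $\Lambda/((\omega_0)+\mm^{2p+1})$, and identify $\kk^n$ with $R$. Left multiplication by the elements $\varepsilon X_i$ is a $\kk[[\varepsilon]]$-point of $Q_n$. Suppose that an equivariant isomorphism takes it to the representation $\rho$.

Right multiplications by units of $R$ fix the point, so they commute with $\rho$. Since the units span $R$, each $\rho(\gamma)$ is left multiplication by a series $\sum\varepsilon^j\rho_j(\gamma)$ with $\rho_j(\gamma)\in R$. Conjugation by the grading automorphism of $R$ with parameter $\lambda$ changes the point in the same way as $\varepsilon\mapsto\lambda\varepsilon$. So the same holds for $\rho$, and $\rho_j(\gamma)\in R_j$.

The elements $\rho_1(\gamma_i)$ span $R_1$. Otherwise choose a non-zero functional $\phi$ on $R$, supported on $R_1$, that kills them, and choose $0\neq\sigma\in R_{2p}$. The automorphism $y\mapsto y+\phi(y)\sigma$ commutes with left multiplication by all $\rho_1(\gamma_i)$, but not by all $X_i$. This is impossible, because corresponding points over $\kk[\varepsilon]/(\varepsilon^2)$ have equal stabilizers.

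Putting $\varepsilon=1$, we get a surjection $\Lambda/J\to R$, which lifts to an automorphism $\alpha$ of $\Lambda$. Then $\alpha(c-1)$ lies in $(\omega_0)+\mm^{2p+1}$ but not in $\mm^3$. By Nakayama's lemma it generates the ideal $(\omega_0)$ modulo $\mm^{2p+1}$. So $\alpha^{-1}(\omega_0)$ lies in $J+\mm^{2p+1}$. It also lies in $K$ and not in $\mm^3$, contradicting Lemma \ref{key}.
\end{proof}

\section{Simply connected manifolds}

Since $\Sigma\wedge\CP^\infty$ is $2$-connected, the class of Theorem \ref{surface}(b) can be detected on simply connected manifolds.

\begin{prop}\label{pull}
Let $M$ have dimension $4p+2$, and suppose there is a map $h:M\to\Sigma\wedge\CP^\infty$ with
$$\int_Mh^*(\mu\times\theta^{2p})\not\equiv0\pmod p.$$
Then $M$ has no strict model over any field of characteristic $p$.
\end{prop}
\begin{proof}
By Theorem \ref{surface}(b) and Lemma \ref{natural}, the top class of $M$ is a cyclic Massey product over $\Fp$, and hence over every extension of $\Fp$. Apply Theorem \ref{criterion}.
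\end{proof}

The use of a blow-up to move Massey products into a simply connected manifold follows Babenko and Taimanov \cite{BT}.

\begin{thm}\label{main}
Let $p$ be a prime and $\kk$ a field of characteristic $p$.
\begin{itemize}
\item[(a)] The blow-up of $\CP^{2p+1}$ along a smooth connected complex curve of genus at least two has no strict model over $\kk$. In particular it is not formal over $\kk$, although it is a simply connected rational projective manifold with torsion-free cohomology.
\item[(b)] If $p$ is odd, the least dimension of a closed $2$-connected manifold with no strict model over $\kk$ is $4p+2$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Let $M$ be the blow-up along the curve $\Sigma$. The exceptional divisor is a bundle $q:E\to\Sigma$ with fibre $\CP^{2p-1}$. Its normal bundle $\nu$ restricts to the tautological line bundle on each fibre. The Thom space of the universal line bundle is $\CP^\infty$, with Thom class $\theta$. So the collapse map, $q$ and the classifying map of $\nu$ give
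$$h:M\longrightarrow\operatorname{Th}(\nu)\longrightarrow\Sigma_+\wedge\CP^\infty\longrightarrow\Sigma\wedge\CP^\infty,$$
and
$$\int_Mh^*(\mu\times\theta^{2p})=\int_Eq^*\mu\cdot c_1(\nu)^{2p-1}=-1.$$
Now Proposition \ref{pull} applies.

(b) Corollary \ref{range} excludes all dimensions up to $4p+1$. Let $B\subset\CP^{2p+1}$ be a smooth quadric. It has real dimension $4p$ and $\int_B\theta^{2p}=2$, and it is spin because $c_1(B)=2p\,\theta$. Thus $\Sigma\times B$ is a spin manifold, and for its natural map $h$ to $\Sigma\wedge\CP^\infty$ the integral of $h^*(\mu\times\theta^{2p})$ is $2$.

Spin surgery on circles and $2$-spheres turns $\Sigma\times B$ into a $2$-connected manifold $M$ \cite{Mi}. The target of $h$ is $2$-connected, so $h$ extends over the trace of each surgery. Hence the integral over $M$ is still $2$, and Proposition \ref{pull} applies.
\end{proof}

\section{Further Remarks}

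\begin{rem}
Poincar\'e duality up to homotopy is unaffected by these results. For $A=C^*(M;\kk)$, the functional $\int_M\circ\,\Phi$ is a cyclic cocycle over any field. Its column $j=0$ is a Hochschild cocycle with values in $A^*$, which gives a non-degenerate $\infty$-inner-product (compare \cite{TZ} for a local construction). In characteristic zero, the Darboux theorem of Kontsevich and Soibelman \cite[section 10]{KS} turns such a cyclic cocycle into a strict model. Theorems \ref{surface} and \ref{main} show that this step fails in every other characteristic, even for cochains of manifolds. By reduction modulo $p$, the same manifolds have no torsion-free A$_\infty$-model over $\mathbb Z$ with a strict pairing that identifies it with its derived dual.
\end{rem}

\begin{rem}
Several earlier results are close to ours. Menichi \cite{Me} showed that the strict inner product on $H^*(S^2;\mathbb F_2)$ does not give the Chas--Sullivan BV-algebra. There a strict model exists, and the difficulty lies in the choice of inner product. Non-formality in positive characteristic was found by Ekedahl for some projective varieties \cite{E}, by Positselski for one-relator pro-$p$ groups with torsion in their abelianization \cite{P}, and by Etg\"u and Lekili for a Fukaya category in characteristic two \cite{EL}.

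For odd $p$, the class of $r_{2p}$ in the proof of Theorem \ref{surface} lies in $HH_0$ of a preprojective algebra. Over $\mathbb Z$, Schedler \cite{Sc} found $p$-torsion in this group in exactly the degree $2p$. We expect $r_{2p}$ to be the reduction of such a torsion class, but have neither proved nor used this. Lemma \ref{function} was suggested by the role that central elements which are not commutators play in Oliver's work on $SK_1$ \cite{O}, and by Davison's use of conjugacy classes to obstruct superpotentials for group algebras \cite{D}.
\end{rem}

\begin{rem}
Two points are left open. In characteristic $2$, Theorem \ref{criterion} shows that the obstruction is complete only in a range of dimensions. Also, Corollary \ref{range} is shown to be sharp only for $m=2$ and $p$ odd. For manifolds that are merely simply connected, our results place the first dimension without strict models between $2p+2$ and $4p+2$.
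\end{rem}

\end{document}
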